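# A Dictatorship Theorem for Social Decision Schemes with Pairwise Comparison Preferences

Claude

*Autonomous unpublished manuscript*

## Abstract

A social decision scheme (SDS) turns the voters' rankings of $m$ alternatives into a lottery. Under the pairwise comparison (PC) extension, a voter prefers whichever of two lotteries is more likely to yield the better alternative. We prove that, for $n\ge3$ voters and $m\ge4$ alternatives, an SDS is PC-efficient and PC-strategyproof if and only if it is dictatorial. Both bounds are tight. This removes anonymity, neutrality, and the restriction $n\notin\{4,6\}$ from a theorem of Brandt, Lederer, and Suksompong (2023), and thereby settles a conjecture and an open question of theirs. These authors also asked whether PC-efficiency can be relaxed to weak PC-efficiency. We show that the dictatorship theorem then fails, but that the impossibility for anonymous and neutral SDSs survives whenever $m\ge4$ and $n$ is a multiple of three, and whenever $m>n\ge5$.

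**JEL Classification Code:** D7

## 1 Introduction

A voting rule should select efficient outcomes and give voters no reason to lie. For deterministic rules and at least three alternatives, only dictatorships do both (Gibbard, 1973; Satterthwaite, 1975). Whether this remains true for *social decision schemes (SDSs)*, which return lotteries, depends on how voters compare lotteries. Under stochastic dominance (SD), the efficient and strategyproof SDSs are the random dictatorships (Gibbard, 1977), and many more SDSs qualify if only SD-improvements count as manipulations (Brandt and Lederer, 2025). If voters report utility functions, strategyproofness and unanimity again force a random dictatorship (Hylland, 1980; Dutta et al., 2007).

We study the *pairwise comparison (PC)* extension, under which a voter asks which of two lotteries is more likely to produce the better alternative. PC preferences avoid both Arrow's impossibility (Brandl and Brandt, 2020) and the No-Show paradox (Brandl et al., 2019). Brandt (2017) asked whether they also reconcile efficiency with strategyproofness. Brandt, Lederer, and Suksompong (2023), henceforth BLS, proved that no anonymous and neutral SDS is PC-efficient and PC-strategyproof if $m\ge4$, $n\ge3$, and $n\notin\{4,6\}$. To our knowledge, this is the strongest previous result on the question for strict preferences. The related impossibilities of Aziz et al. (2018) and Brandl et al. (2018) require ties in the voters' preferences.

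BLS conjectured that neutrality is redundant in their theorem. They further asked whether anonymity can be weakened to non-dictatorship, and whether weak PC-efficiency suffices. We obtain the following answers.

- If $n\ge3$ and $m\ge4$, every PC-efficient and PC-strategyproof SDS is dictatorial (Theorem 1).
- If $n$ has a divisor $r\notin\{1,2,4\}$ with $r<m$, no anonymous and neutral SDS is weakly PC-efficient and PC-strategyproof (Theorem 2).
- In the second result, anonymity cannot be weakened to non-dictatorship, and neutrality cannot be dropped (Propositions 1 and 2).

BLS use symmetry to show that majorities can enforce their favorite alternative. Without symmetry, the power of a coalition may be fractional and may depend on the alternatives at stake. We therefore measure this power on pairs of alternatives and show that it determines the outcome on every Condorcet cycle. A fourth alternative then reveals that a pivotal voter can enforce some alternative on his own.

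We borrow several ingredients from BLS: their observations on two and three alternatives (their Lemmas 2 and 3), their construction of PC-improvements (their Lemma 4), and the two central profiles in the proof of their Lemma 1. All facts needed for our theorems are proved below.

## 2 The Model

There are $n$ voters $N=\{1,\dots,n\}$ and a set $A$ of $m$ alternatives. A *profile* $R$ specifies a strict linear order $\succ_i$ on $A$ for each voter $i$. We write $X\colon a,b,c$ if all voters in $X$ rank $a$ first, $b$ second, and $c$ third. Unlisted alternatives follow at the bottom in a fixed order. A *tripartition* is a partition of $N$ into three non-empty coalitions.

An *SDS* $f$ maps each profile to a lottery on $A$. We write $p_x$ for the probability of $x$ in the lottery $p$, and we identify $x$ with the *degenerate* lottery that selects $x$ for sure.

### 2.1 Fairness and Decisiveness

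An SDS is *anonymous* if renaming voters does not affect the outcome, and *neutral* if renaming alternatives renames the outcome accordingly.

A coalition $S$ is *decisive for $x$* if $f(R)=x$ whenever all voters in $S$ top-rank $x$. A voter $i$ is decisive for $x$ if $\{i\}$ is. Disjoint coalitions cannot be decisive for different alternatives. An SDS is *dictatorial* if some voter is decisive for every alternative.

### 2.2 Preferences over Lotteries

For a preference relation $\succ$, let
$$\phi_\succ(p,q)=\sum_{x\succ y}(p_xq_y-q_xp_y).$$
A voter with this relation weakly *PC-prefers* $p$ to $q$ if $\phi_\succ(p,q)\ge0$, and strictly so if $\phi_\succ(p,q)>0$. The function $\phi_\succ$ is bilinear and skew-symmetric. For $x\succ y$, it satisfies
$$\phi_\succ(x,p)-\phi_\succ(y,p)=p_x+p_y+2\sum_{x\succ z\succ y}p_z.\tag{1}$$
Hence, moving probability to better alternatives yields a strictly PC-preferred lottery.

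PC preferences are intransitive in general, but not on three alternatives. If $p$ and $q$ are supported on $\{x,y,z\}$ and $x\succ y\succ z$, then
$$\phi_\succ(p,q)=(1-p_z)(1-q_x)-(1-p_x)(1-q_z).\tag{2}$$
Thus $\phi_\succ(p,q)\ge0$ if and only if $\rho_{xz}(p)\ge\rho_{xz}(q)$, where
$$\rho_{xz}(p)=\frac{1-p_z}{1-p_x}\in[0,\infty].$$
Note that $\rho_{zx}=1/\rho_{xz}$, that $\rho_{xz}(p)\ge1$ if and only if $p_x\ge p_z$, and that $\rho_{xy}\rho_{yz}\rho_{zx}=1$ on non-degenerate lotteries.

### 2.3 Efficiency

A lottery is *PC-efficient* if no other lottery is weakly PC-preferred by all voters and strictly by at least one. It is *weakly PC-efficient* if no lottery is strictly PC-preferred by all voters.

An alternative $x$ *dominates* $y$ if all voters prefer $x$ to $y$. A lottery is *ex post efficient* if it assigns probability $0$ to all dominated alternatives. An SDS has one of these three properties if all its outcomes do. PC-efficiency implies weak PC-efficiency, which implies ex post efficiency by (1).

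A profile is *on* $B\subseteq A$ if all undominated alternatives lie in $B$. Every alternative outside $B$ is then dominated by one in $B$. The profile therefore stays on $B$ when a voter switches to a relation that ranks $B$ above $A\setminus B$.

### 2.4 Incentive-Compatibility

An SDS $f$ is *PC-strategyproof* if $\phi_{\succ_i}(f(R),f(R'))\ge0$ whenever $R'$ differs from $R$ only in the relation of voter $i$, whose relation in $R$ is $\succ_i$. When we say that a coalition switches to new relations, its members do so one at a time.

**Lemma 1.** *Let $f$ be ex post efficient and PC-strategyproof.*

*(a) If the outcome is $x$, it stays $x$ when a voter switches to a relation that top-ranks $x$. The same holds for any switch after which all undominated alternatives are weakly above $x$ in his old relation.*

*(b) Suppose that a coalition switches and all outcomes along the way are supported on $\{x,y,z\}$. If the old relations satisfy $x\succ y\succ z$, then $\rho_{xz}$ does not increase. If the new ones do, it does not decrease.*

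*(c) Suppose that all voters rank $B$ above $A\setminus B$, and that a voter* demotes *his top alternative $x$, i.e., moves it to the last position within $B$. If $x$ had probability $0$, it still has probability $0$.*

*Proof.* In (a), a change of the outcome would let the voter manipulate by undoing the switch or by making it, respectively. Part (b) follows from (2). For (c), let $p$ and $q$ be the outcomes for the old relation $\succ$ and the new relation $\succ'$. Then $0\le\phi_\succ(p,q)-\phi_{\succ'}(p,q)=2(p_x-q_x)$. ∎

## 3 Dictatorships and Two-Voter Lotteries

Dictatorships are clearly PC-efficient and PC-strategyproof. Two further SDSs delimit our results. Both only return lotteries $p$ supported on the top alternatives of two voters $i$ and $j$. Such lotteries are weakly PC-efficient because
$$\phi_{\succ_i}(q,p)+\phi_{\succ_j}(q,p)\le0\quad\text{for all }q.\tag{3}$$
Indeed, (3) is immediate for degenerate $p$ and $q$, and it extends by bilinearity.

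**Proposition 1.** *Let $n,m\ge2$. The SDS that picks voter $1$ or voter $2$ by a fair coin and returns his top alternative is neutral, non-dictatorial, weakly PC-efficient, and PC-strategyproof. For $n=2$, it is also anonymous and PC-efficient.*

*Proof.* Both efficiency claims follow from (3). A lie can only move probability away from the liar's top alternative, so the SDS is PC-strategyproof. The other properties are obvious. ∎

**Proposition 2.** *For $n=3$ and $m=4$, there is an anonymous SDS that is weakly PC-efficient and PC-strategyproof.*

*Proof.* Split $A$ into the pairs $\{a,b\}$ and $\{c,d\}$. If both members of a pair are top-ranked, select each with probability $\frac12$. Otherwise, select the top alternative of a uniformly random voter. This SDS is anonymous, and it is weakly PC-efficient by (3).

Consider a voter with top alternative $x$ whose truthful outcome is $p=\lambda x+(1-\lambda)y$. For every $q$,
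$$\phi_\succ(p,q)\ge\lambda(1-q_x)-(1-\lambda)(1-q_y).$$
If the other two top alternatives form a pair, he cannot affect the outcome. Up to symmetry, the remaining cases are as follows.

| other tops | $x=a$ | $x=b$ | $x=c$ | $x=d$ |
|---|---|---|---|---|
| $a,a$ | $a$ | $\frac12a+\frac12b$ | $\frac23a+\frac13c$ | $\frac23a+\frac13d$ |
| $a,c$ | $\frac23a+\frac13c$ | $\frac12a+\frac12b$ | $\frac13a+\frac23c$ | $\frac12c+\frac12d$ |

The lower bound is non-negative for any two distinct entries $p,q$ of the same row. ∎

This SDS is not a random dictatorship, so Gibbard's (1977) characterization does not carry over to PC-strategyproofness.

## 4 Results

Section 4.1 contains the dictatorship theorem, and Section 4.2 treats weak PC-efficiency. Lemmas 3 to 5 are proved in the appendix.

### 4.1 PC-efficiency

For distinct $x,y\in A$, let $v_{xy}(S)$ be the probability of $x$ when $S$ reports $x,y$ and $N\setminus S$ reports $y,x$.

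**Lemma 2.** *Let $f$ be ex post efficient and PC-strategyproof.*

*(a) $v_{xy}$ is monotone in $S$, and $v_{xy}(S)+v_{yx}(N\setminus S)=1$.*

*(b) In every profile on $\{x,y\}$, the probability of $x$ is $v_{xy}(\{i\colon x\succ_iy\})$.*

*(c) $v_{xy}(S)=1$ if and only if $S$ is decisive for $x$.*

*Proof.* A voter compares lotteries on $\{x,y\}$ by the probability of the alternative he prefers. Together with ex post efficiency, this gives (a). For (b), let each voter switch to $x,y$ or to $y,x$, keeping his order of these two alternatives. The profile stays on $\{x,y\}$, and strategyproofness in both directions keeps the outcome fixed.

For (c), suppose that $v_{xy}(S)=1$. Let $S$ report $x,y$, and let all other voters rank $y$ first and $x$ last. The outcome is $x$ by (b), so $S$ is decisive for $x$ by Lemma 1(a). The converse is trivial. ∎

The next lemma computes the outcome on Condorcet cycles from these numbers. For $s,t\in[0,1]$, let
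$$K(s,t)=\begin{cases}1/(1-s)&\text{if }s\ge t,\\ 1-t&\text{if }s<t.\end{cases}$$
Observe that $K(s,t)\ge1$ holds exactly in the first case.

**Lemma 3.** *Let $f$ be PC-efficient and PC-strategyproof, let $x,y,z$ be distinct alternatives, and let $(S_x,S_y,S_z)$ be a tripartition.*

*(a) If $\{u,w,e\}=\{x,y,z\}$, then $v_{ue}(S_u)\ne v_{we}(S_w)$ unless both numbers are $0$.*

*(b) If no $S_u$ is decisive for $u$, there is a unique non-degenerate lottery $p$ on $\{x,y,z\}$ such that*
$$\rho_{uw}(p)=K\big(v_{ue}(S_u),v_{we}(S_w)\big)\quad\text{whenever }\{u,w,e\}=\{x,y,z\}.\tag{4}$$
*This lottery is the outcome in every profile on $\{x,y,z\}$ whose restriction to these alternatives is*
$$S_x\colon x,y,z\qquad S_y\colon y,z,x\qquad S_z\colon z,x,y.$$

We call $p$ the *cycle lottery*. A voter $i$ is *pivotal for $(a,c)$* if $v_{ac}(X)<v_{ac}(X\cup\{i\})$ for some tripartition $(X,\{i\},Z)$. The core of our argument is that pivotal voters are very powerful.

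**Lemma 4.** *Let $f$ be PC-efficient and PC-strategyproof, and let $a,b,c,d$ be distinct. A voter who is pivotal for $(a,c)$ is decisive for $b$ or for $d$.*

**Theorem 1.** *Let $n\ge3$ and $m\ge4$. An SDS is PC-efficient and PC-strategyproof if and only if it is dictatorial.*

*Proof.* Dictatorships satisfy both axioms. Conversely, let $f$ be PC-efficient and PC-strategyproof. We first show that no cycle lottery $p$ satisfies
$$p_x\ge\max(p_y,p_z),\qquad v_{xy}(S_x)=v_{xy}(S_x\cup S_z),\qquad v_{xz}(S_x)=v_{xz}(S_x\cup S_y).\tag{5}$$
Suppose that one does, and let $s=v_{yx}(S_y)=1-v_{xy}(S_x)$ and $t=v_{zx}(S_z)=1-v_{xz}(S_x)$. Both numbers are positive because $S_x$ is not decisive for $x$. By Lemma 3(a) and symmetry, we may assume that $s>t$.

Since $\rho_{xz}(p)\ge1$ and $\rho_{xy}(p)\ge1$, equation (4) gives $\rho_{xz}(p)=1/s$ and $\rho_{xy}(p)=1/t$. Hence $\rho_{yz}(p)=t/s<1$. But (4) also gives $\rho_{yz}(p)=K(s,t)>1$. So (5) is impossible.

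**Step 1: Some voter $i$ is decisive for some alternative $b$.** Otherwise, no voter is pivotal by Lemma 4. Since $n\ge3$, any two non-empty proper coalitions are connected by additions and removals of single voters that avoid $\emptyset$ and $N$. Each $v_{xy}$ is therefore constant on these coalitions, with value $v_{xy}(\{1\})<1$. Hence, every tripartition and every three alternatives have a cycle lottery. If we call a most likely alternative of this lottery $x$, we obtain (5), a contradiction.

**Step 2: Some voter $j$ is not decisive for $b$.** Suppose that every voter is decisive for $b$. For distinct $x,y\ne b$ and a non-empty proper coalition $S$, consider the profile
$$S\colon x,b,y\qquad N\setminus S\colon y,x,b.$$
It is on $\{x,y\}$, and every voter in $S$ can enforce $b$. Strategyproofness thus requires $v_{xy}(S)\ge\frac12$. Likewise, $v_{yx}(N\setminus S)\ge\frac12$, so $v_{xy}(S)=\frac12$. This contradicts Lemma 3(a) for three alternatives other than $b$.

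**Step 3: Voter $i$ is a dictator.** For every $x\ne b$, we have $v_{bx}(\{j\})<1=v_{bx}(\{i,j\})$. As $n\ge3$, voter $i$ is pivotal for $(b,x)$. Given any two alternatives $y,z\ne b$, we can choose $x\notin\{b,y,z\}$, so $i$ is decisive for $y$ or $z$ by Lemma 4. Thus $i$ is decisive for all alternatives with at most one exception. Consequently, no coalition without $i$ is decisive for any alternative. By Lemma 4, no voter other than $i$ is pivotal.

Suppose that $i$ is not decisive for some $x$. Choose two other alternatives $y,z$ and a tripartition with $S_x=\{i\}$, and let $p$ be the cycle lottery. Since $i$ is decisive for $y$ and $z$, we have $v_{zy}(S_z)=v_{yz}(S_y)=0$. Equation (4) then gives $p_x\ge\max(p_y,p_z)$. The two equalities in (5) follow by adding the non-pivotal voters of $S_z$, or of $S_y$, to $S_x$ one by one. This contradiction completes the proof. ∎

**Remark 1.** Both bounds in Theorem 1 are tight. For $n=2$, Proposition 1 gives a non-dictatorial SDS that satisfies both axioms. For $m\le3$, BLS give anonymous and neutral ones (see their Proposition 3 for $m=3$).

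**Remark 2.** For $n\ge3$ and $m\ge4$, it follows that no anonymous SDS is PC-efficient and PC-strategyproof. This proves the conjecture in Remark 1 of BLS and also covers $n=4$ and $n=6$.

### 4.2 Weak PC-efficiency

By Proposition 1, weak PC-efficiency does not force a dictator. It does, however, rule out majority-like distributions of power.

**Lemma 5.** *Let $m\ge4$ and let $f$ be weakly PC-efficient and PC-strategyproof. There is no tripartition in which the union of any two coalitions is decisive for every alternative.*

**Theorem 2.** *Suppose that $n$ has a divisor $r\notin\{1,2,4\}$ with $r<m$. Then no anonymous and neutral SDS is weakly PC-efficient and PC-strategyproof.*

*Proof.* Suppose that $f$ is such an SDS. Let $s=\lceil r/3\rceil$ and note that $2s<r$. Split $N$ into groups $G_1,\dots,G_r$ of equal size and consider the following profile, with indices modulo $r$:
$$G_j\colon\ x_j,\dots,x_{j+s-1},\,d,\,x_{j+s},\dots,x_{j+r-1}.$$
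Unlisted alternatives have probability $0$. By anonymity and neutrality, all $x_j$ have the same probability $t$ in the outcome $p$. Every voter has $\phi_\succ(d,p)=(r-2s)t$, so weak PC-efficiency gives $p=d$.

Let $G=G_1\cup\dots\cup G_s$, and let all voters outside $G$ switch to $d,x_s$. Then, for $j=1,\dots,s-1$ in turn, let $G_1\cup\dots\cup G_j$ switch from the relation of $G_j$ to that of $G_{j+1}$. During round $j$, the alternative $x_s$ dominates everything outside $\{x_j,\dots,x_s,d\}$, and the relation of $G_j$ ranks $d$ last within this set. By Lemma 1(a), the outcome remains $d$ throughout.

The final profile is on $\{x_s,d\}$, so $N\setminus G$ is decisive for $d$ by Lemma 2. By anonymity and neutrality, every coalition that misses at most $sn/r$ voters is decisive for every alternative. Since $n/3\le sn/r<n/2$, there is a tripartition into coalitions of size at most $sn/r$. This contradicts Lemma 5. ∎

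**Remark 3.** Theorem 2 applies if $m\ge4$ and $n$ is a multiple of three (take $r=3$), and if $m>n\ge5$ (take $r=n$). In the model of BLS, where an SDS is defined for all electorates at once, the four axioms are thus incompatible for every $m\ge4$.

**Remark 4.** Lemma 5 rules out that all strict majorities are decisive for every alternative when $n\ge3$ and $n\ne4$. This extends Lemma 1 of BLS to weak PC-efficiency and to $n=6$.

## 5 Conclusion

With at least three voters and four alternatives, PC-efficiency and PC-strategyproofness leave no room for randomization: one fixed voter always gets his favorite alternative. Weak PC-efficiency permits non-dictatorial SDSs, but it still conflicts with anonymity and neutrality.

Theorem 1 covers the full range of $n$ and $m$ for which it can hold. We do not know whether the same is true of Theorem 2. In particular, the case $n=4$ remains open for weak PC-efficiency.

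## References

H. Aziz, F. Brandl, F. Brandt, and M. Brill. On the tradeoff between efficiency and strategyproofness. *Games and Economic Behavior*, 110:1–18, 2018.

F. Brandl and F. Brandt. Arrovian aggregation of convex preferences. *Econometrica*, 88(2):799–844, 2020.

F. Brandl, F. Brandt, M. Eberl, and C. Geist. Proving the incompatibility of efficiency and strategyproofness via SMT solving. *Journal of the ACM*, 65(2):1–28, 2018.

F. Brandl, F. Brandt, and J. Hofbauer. Welfare maximization entices participation. *Games and Economic Behavior*, 114:308–314, 2019.

F. Brandt. Rolling the dice: Recent results in probabilistic social choice. In U. Endriss, editor, *Trends in Computational Social Choice*, pages 3–26. AI Access, 2017.

F. Brandt and P. Lederer. Weak strategyproofness in randomized social choice. In *Proceedings of AAAI*, 2025. arXiv:2412.11977.

F. Brandt, P. Lederer, and W. Suksompong. Incentives in social decision schemes with pairwise comparison preferences. *Games and Economic Behavior*, 142:266–291, 2023. Statement numbers refer to arXiv:2204.12436.

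B. Dutta, H. Peters, and A. Sen. Strategy-proof cardinal decision schemes. *Social Choice and Welfare*, 28:163–179, 2007. Erratum in 30:701–702, 2008.

A. Gibbard. Manipulation of voting schemes: A general result. *Econometrica*, 41(4):587–601, 1973.

A. Gibbard. Manipulation of schemes that mix voting with chance. *Econometrica*, 45(3):665–681, 1977.

A. Hylland. Strategy proofness of voting procedures with lotteries as outcomes and infinite sets of strategies. Mimeo, 1980.

M. A. Satterthwaite. Strategy-proofness and Arrow's conditions. *Journal of Economic Theory*, 10(2):187–217, 1975.

## A Omitted Proofs

Section A.1 collects facts on efficient lotteries. Sections A.2 to A.4 prove Lemmas 3 to 5.

### A.1 Efficient Lotteries

The following perturbation is due to BLS. Given a lottery $p$ and a small $\epsilon>0$, the *$(x,y\to d)$-shift* moves probability $\epsilon/(p_u+p_d)$ from $u$ to $d$ for both $u\in\{x,y\}$. It is feasible if $p_x,p_y>0$. The *reverse shift*, with $\epsilon<0$, is feasible if $p_d>0$. By (1), the resulting lottery $q$ satisfies
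$$\phi_\succ(q,p)=\epsilon\sum_{u\in\{x,y\}}\pm\Big(1+\frac{2\mu_u}{p_u+p_d}\Big).\tag{6}$$
Here, $\mu_u$ is the probability under $p$ of the alternatives strictly between $u$ and $d$, and the sign is $+$ if and only if $d\succ u$.

We use five preference relations repeatedly:
$$T_1=a,d,b,c\qquad T_2=b,d,c,a\qquad T_3=c,a,d,b\qquad T_4=c,d,a,b\qquad T_5=b,c,d,a.$$

**Lemma 6.** *Let $p$ be a lottery on $\{a,b,c,d\}$.*

*(a) Suppose that only $T_1,\dots,T_4$ are reported, including both $T_1$ and $T_2$. If $p$ is PC-efficient and $p_b>0$, then $p_c=0$. If in addition $T_4$ is reported, then also $p_a=0$.*

*(b) If only $T_1,T_2,T_3$ are reported and $p$ is weakly PC-efficient, then $p_ap_bp_c=0$.*

*(c) If only $T_1,T_3,T_5$ are reported and $p$ is weakly PC-efficient, then $p_cp_d=0$.*

*Proof.* For the $(a,b\to d)$-shift, the sum in (6) is as follows.

| $T_1$ | $T_2$ | $T_3$ | $T_4$ | $T_5$ |
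|---|---|---|---|---|
| $0$ | $\frac{2p_c}{p_a+p_d}$ | $0$ | positive | $-\frac{2p_c}{p_b+p_d}$ |

(a) If $p_a>0$, this shift contradicts PC-efficiency whenever $p_c>0$ or $T_4$ is reported. If $p_a=0$ and $p_c>0$, the $(b,c\to d)$-shift strictly benefits $T_1$ and leaves $T_2,T_3,T_4$ indifferent.

(b) If $p_ap_bp_c>0$, apply the $(a,b\to d)$-shift and then move a much smaller amount from $b$ to $d$. The second move strictly benefits $T_1$ and $T_3$, and $T_2$ retains a strict gain by linearity.

(c) If $p_cp_d>0$, apply the reverse $(a,b\to d)$-shift and then move a much smaller amount from $d$ to $a$. Again, all voters strictly gain. ∎

### A.2 Proof of Lemma 3

Throughout this section, $f$ is PC-efficient and PC-strategyproof. A profile is *centered at $d$* if it is on a set $B\ni d$ within which every voter ranks $d$ first or second. Its *leaves* are the top-ranked alternatives other than $d$, and $S_x$ is the set of voters who top-rank $x$. Only $d$ and the leaves can be undominated.

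**Lemma 7.** *Let $R$ be centered at $d$ with exactly three top-ranked alternatives. Then $f(R)=\lambda x+(1-\lambda)d$ for some leaf $x$ and some $\lambda\in[0,1]$. Moreover:*

*(a) $\lambda\ge v_{yd}(S_y)$ for every leaf $y$, with strict inequality if $y\ne x$ and $\lambda>0$.*

*(b) $\lambda=v_{xd}(S_x)$ if there are two leaves, or if there are three leaves $x,y,z$ and all voters in $S_y$ prefer $z$ to $x$.*

*Proof.* Suppose that two leaves $x,y$ have positive probability. By (6), the $(x,y\to d)$-shift harms no voter and strictly benefits every voter who top-ranks neither $x$ nor $y$. Such a voter exists, so $f(R)$ has the stated form. The same argument applies to every centered profile in which $d$ is top-ranked.

If the current outcome is $p=\lambda x+(1-\lambda)d$, we *pull* a voter by letting him report $d,x$, followed by the rest of $B$. The profile stays centered, so the new outcome is $q=\lambda'x'+(1-\lambda')d$. Under his new relation, the voter weakly prefers $q$ to $p$. This means $\lambda'\le\lambda$ if $x'=x$, and $\lambda'\le\lambda(1-\lambda')$ if $x'\ne x$. Hence, a pull either preserves the outcome or strictly increases the probability of $d$.

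(a) Pull all voters outside $S_y$. The final profile is on $\{y,d\}$, and its outcome gives probability $v_{yd}(S_y)$ to $y$. Thus $v_{yd}(S_y)\le\lambda$. If $y\ne x$ and $\lambda>0$, some pull has changed the outcome, so the inequality is strict.

(b) Consider a voter who ranks $x$ below $d$ and below all other current leaves. Pulling him cannot change the outcome, since any change would move probability from $x$ to better alternatives and be a manipulation. With two leaves $x,y$, this applies to all voters in $S_y$. With three leaves, it applies first to $S_y$ and afterwards to $S_z$. We reach a profile on $\{x,d\}$ with the same outcome, so $\lambda=v_{xd}(S_x)$. ∎

*Proof of Lemma 3.* Write $K_{uw}$ for the right-hand side of (4). Consider a profile on $\{x,y,z\}$ in which $S_u$ orders these alternatives as $u,e,w$, the coalition $S_w$ orders them as $w,e,u$, and $S_e$ top-ranks $e$. It is centered at $e$ with leaves $u$ and $w$.

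By Lemma 7, the numbers $v_{ue}(S_u)$ and $v_{we}(S_w)$ differ unless both vanish, which proves (a). Moreover, the outcome assigns the larger number to the corresponding leaf and the remaining probability to $e$. The outcome therefore satisfies $\rho_{uw}=K_{uw}$.

Under the assumption of (b), all $K_{uw}$ are positive and finite, and $K_{wu}=1/K_{uw}$ by (a). Let $p$ be the outcome of a cyclic profile as in (b). If $S_z$ switches to $z,y,x$, we obtain a profile of the kind just considered, so $\rho_{zx}(p)\le K_{zx}$ by Lemma 1(b). Letting $S_x$ switch to $x,z,y$ or $S_y$ switch to $y,x,z$ instead gives $\rho_{xy}(p)\le K_{xy}$ and $\rho_{yz}(p)\le K_{yz}$. All three ratios are finite, so $p$ is non-degenerate and
$$1=\rho_{xy}(p)\rho_{yz}(p)\rho_{zx}(p)\le K_{xy}K_{yz}K_{zx}.$$

The same argument with $(S_y,y)$ and $(S_z,z)$ exchanged gives $1\le K_{xz}K_{zy}K_{yx}$. The two products are reciprocal, so both equal $1$. All three inequalities for $p$ are therefore equalities, which proves (4). Finally, (4) determines $p$, because it fixes the ratios of $1-p_x$, $1-p_y$, and $1-p_z$, whose sum is $2$. ∎

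### A.3 Proof of Lemma 4

Let $(X,\{i\},Z)$ witness that $i$ is pivotal for $(a,c)$. With $\alpha=v_{ac}(X)$ and $\gamma=v_{ca}(Z)$, this means that $\alpha+\gamma<1$. In particular, $X$ is not decisive for $a$, and $Z$ is not decisive for $c$. Assume for contradiction that $i$ is decisive for neither $b$ nor $d$.

For $u\in\{b,d\}$, let $p^u$ be the cycle lottery for $S_a=X$, $S_u=\{i\}$, and $S_c=Z$. We have $p^u_u>0$. Otherwise, $\rho_{au}(p^u)=1/(1-p^u_a)$ and $\rho_{cu}(p^u)=1/(1-p^u_c)$, so (4) gives $p^u_a=\alpha$ and $p^u_c=\gamma$. This contradicts $\alpha+\gamma<1$.

Our assumptions are symmetric in $b$ and $d$, and also in $(X,a)$ and $(Z,c)$. We may thus assume that $\rho_{ba}(p^b)$ is the largest of the four numbers $\rho_{uw}(p^u)$ with $u\in\{b,d\}$ and $w\in\{a,c\}$. Write $p=p^b$ and $p'=p^d$. Then $p_c\ge p_a$, and so $p_c>0$ because $p$ is non-degenerate. In summary,
$$p_b>0,\qquad p_c>0,\qquad p'_d>0,\qquad\rho_{da}(p')\le\rho_{ba}(p).\tag{7}$$

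Let $q$ be the outcome of the profile
$$R\colon\qquad X\colon a,d,b,c\qquad i\colon b,d,c,a\qquad Z\colon c,a,d,b.$$
If $i$ reports $b,c,a,d$ instead, then $a$ dominates $d$ and the outcome is $p$ by Lemma 3. If he reports $d,b,c,a$, then $d$ dominates $b$ and the outcome is $p'$. Hence,
$$\phi_{b,d,c,a}(q,p)\ge0\qquad\text{and}\qquad\phi_{d,b,c,a}(p',q)\ge0.\tag{8}$$

**Step 1: $q_c>0$.** Suppose that $q_c=0$, and let $\beta=v_{ba}(\{i\})<1$. Let $Z$ demote $c$, and then let $X\cup Z$ switch to $a,b,d,c$. Alternative $c$ keeps probability $0$, first by Lemma 1(c) and then because $d$ dominates it. The final profile is on $\{a,b\}$ and has outcome $\beta b+(1-\beta)a$. Before each switch, the switching voter has $a\succ d\succ b$. Lemma 1(b) therefore gives
$$\rho_{ba}(q)\le\frac{\beta}{1-\beta}.\tag{9}$$

We next bound $\rho_{ba}(q)$ from below in two ways. First, if $i$ reports $a,d,b,c$ in $R$, the outcome is $(1-\gamma)a+\gamma c$. With this relation, he must not gain by deviating to $R$, so $(1-\gamma)(1-q_a)\ge\gamma$. Thus $\rho_{ba}(q)\ge1-q_a\ge\gamma/(1-\gamma)$, and (9) gives $\beta\ge\gamma$.

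Second, by (1), the first inequality in (8) remains true if the probability of $c$ in $p$ is moved to $a$. By (2), this gives $\rho_{ba}(q)\ge p_b/(1-p_b)$, and hence $\beta\ge p_b$. Now (4) and $p_c>0$ yield the contradiction
$$\frac1{1-\beta}=K(\beta,\gamma)=\rho_{bc}(p)=\frac{1-p_c}{1-p_b}<\frac1{1-\beta}.$$

**Step 2: $q$ is supported on $\{a,c\}$, and $\rho_{ca}(q)>\rho_{ca}(p')$.** Step 1 and Lemma 6(a) give $q_b=0$. The second inequality in (8), together with (7), then implies
$$\rho_{da}(q)\le\rho_{da}(p')\le\rho_{ba}(p).\tag{10}$$
The first inequality in (8) expands to
$$\big[(1-q_a)(1-p_b)-(1-q_d)(1-p_a)\big]-q_dp_b\ge0.$$
The bracket is non-positive by (10), and $p_b>0$. Hence $q_d=0$ and equality holds throughout (10). Thus $1-q_a=(1-p'_a)/(1-p'_d)>1-p'_a$, which also gives $q_a<p'_a\le1-p'_c$. Consequently,
$$\rho_{ca}(q)=\frac{1-q_a}{q_a}>\frac{1-p'_a}{1-p'_c}=\rho_{ca}(p').$$

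**Step 3: The contradiction.** Let $\xi=v_{ad}(X)$ and $\zeta=v_{cd}(Z)$. By Step 2 and (4),
$$\rho_{ca}(q)>K(\zeta,\xi)\ge1-\xi.\tag{11}$$
Starting from $R$, let $Z$ switch to $T_4$, and denote the outcomes by $q=r^0,r^1,\dots,r^k$. The final profile
$$X\colon a,d,b,c\qquad i\colon b,d,c,a\qquad Z\colon c,d,a,b$$
is centered at $d$, so Lemma 7 applies to it.

*Case 1: $r^j_b=0$ for all $j$.* Lemma 1(b) and (11) give $\rho_{ca}(r^k)>K(\zeta,\xi)$. If $r^k=\lambda a+(1-\lambda)d$, then $\rho_{ca}(r^k)=1-\lambda\le1-\xi$ by Lemma 7(a), a contradiction. Otherwise, $r^k=\lambda c+(1-\lambda)d$ with $\lambda>0$. Since $X$ prefers $b$ to $c$, Lemma 7 gives $\lambda=\zeta>\xi$. Then $\rho_{ca}(r^k)=K(\zeta,\xi)$, again a contradiction.

*Case 2: $r^j_b>0$ for some $j$.* Take the least such $j$ and let $r=r^{j-1}$. By Lemma 6(a), $r^j=\lambda b+(1-\lambda)d$ with $\lambda>0$. The voter who has just switched must not gain by switching back, so
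$$(1-\lambda)(r_a-r_c)-\lambda\ge0.$$
Hence $\rho_{ca}(r)=1-\frac{r_a-r_c}{1-r_c}\le1-\lambda$. Lemma 1(b) and (11) give $\rho_{ca}(r)>1-\xi$, so $\lambda<\xi$.

The remaining switches do not change the outcome. Indeed, a voter with relation $T_3$ strictly prefers every lottery on $\{a,c,d\}$ to $r^j$. After his switch, $b$ thus still has positive probability, and the outcome is supported on $\{b,d\}$ by Lemma 6(a). Since $T_3$ and $T_4$ both rank $d$ above $b$, strategyproofness in both directions forces this outcome to be $r^j$. Therefore $r^k=\lambda b+(1-\lambda)d$ with $\lambda<\xi$, which contradicts Lemma 7(a). ∎

### A.4 Proof of Lemma 5

Suppose that $(X,Y,Z)$ is such a tripartition. Let $q$ and $p$ be the outcomes of the profiles $R$ and $R'$, respectively:
$$\begin{aligned}R&\colon& X&\colon a,d,b,c& Y&\colon b,d,c,a& Z&\colon c,a,d,b\\ R'&\colon& X&\colon a,d,b,c& Y&\colon b,c,d,a& Z&\colon c,a,d,b\end{aligned}$$
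The outcomes between these profiles may involve all four alternatives, so Lemma 1(b) cannot connect them. We first derive constraints on $q$ and $p$ and then link the two by a potential function.

**Claim 1.** *Let $r$ be the outcome of a profile in which $X$ reports $T_1$, each voter in $Z$ reports $T_1$ or $T_3$, and each voter in $Y$ reports $T_2$, $T_3$, or $T_5$. If $r_c=0$, then $r=a$. If all of $Z$ reports $T_3$, then $r_c>0$. If all of $Y$ top-ranks $b$, then $r\ne c$.*

If $r_c=0$, let all voters with $T_3$ demote $c$. The outcomes stay on $\{a,d,b\}$, and the last one is $a$ because $X\cup Z$ is decisive. Lemma 1(b) gives $\rho_{ab}(r)=\infty$, so $r=a$.

If $r=a$ and all of $Z$ reports $T_3$, then $Y$ can switch to $T_3$ without changing the outcome by Lemma 1(a). This contradicts the decisiveness of $Y\cup Z$. Similarly, if $r=c$, then $X$ can switch to $T_2$ without changing the outcome. When $Y$ top-ranks $b$, this contradicts the decisiveness of $X\cup Y$.

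**Claim 2.** *$p_d=0$ and $p_b\ge p_a$.*

Starting from $R'$, let $Y$ switch to $T_3$. Along the way, $c$ has positive probability by Claim 1, so $d$ has probability $0$ by Lemma 6(c). The last outcome is $c$. Lemma 1(b) gives $\rho_{ba}(p)\ge\rho_{ba}(c)=1$.

**Claim 3.** *$q_b=0$ and $q_a\ge q_d$.*

Starting from $R$, let $Z$ switch to $T_1$. We show by backward induction that each outcome $r$ along the way satisfies $r_b=0$ and $r_c\ge r_d$. This holds for the last outcome, which is $a$. Suppose that it holds for the successor $r'$ of $r$. If $r_a>0$, then $r_b=0$ by Lemma 6(b) and Claim 1.

If $r_a=0$, let all voters with $T_1$ first demote $a$ and afterwards switch to $T_2$. Alternative $a$ keeps probability $0$, first by Lemma 1(c) and then because $c$ dominates it. The last outcome is $b$, so Lemma 1(b) gives $\rho_{dc}(r)\ge1$, i.e., $r_d\ge r_c$. On the other hand, $\phi_{T_3}(r,r')\ge0$ reads
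$$r_c(1-r'_c)\ge r_d(1-r'_d)+r_b.$$
Since $r_d\ge r_c$ and $r'_c\ge r'_d$, it follows again that $r_b=0$. In both cases, Lemma 1(b) now gives $\rho_{cd}(r)\ge\rho_{cd}(r')\ge1$. This completes the induction, and so $q_b=0$.

Next, starting from $R$, let $Y$ demote $b$, and call the resulting outcome $s$. By Lemma 1(b) and (c), $\rho_{da}(s)=\rho_{da}(q)$. In the new profile, $d$ dominates $b$. This remains so if $X$ switches to $d,c,a,b$, which leads to the outcome $d$, or if $Z$ switches to $T_1$, which leads to the outcome $a$. Lemma 1(b) gives $s_a\ge s_c$ and $s_c\ge s_d$. Hence $\rho_{da}(q)\le1$, which proves Claim 3.

**The potential.** Let $Y$ switch from $T_2$ to $T_5$, which leads from $R$ to $R'$. By Claim 1, every outcome $r$ along the way satisfies $0<r_c<1$. We can thus define
$$\Psi(r)=\frac{1-r_b}{1-r_a}-\frac{r_d}{r_c+r_d}.$$
Claim 3 gives $\Psi(q)=(1-q_d)/(1-q_a)\ge1$, and Claim 2 gives $\Psi(p)\le1$. For consecutive outcomes $r$ and $r'$, let
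$$H=(1-r_a)(1-r'_b)-(1-r_b)(1-r'_a),\qquad D=r_dr'_c-r_cr'_d.$$
Strategyproofness requires $\phi_{T_2}(r,r')=H+D\ge0$ and $\phi_{T_5}(r,r')=H-D\le0$. Thus $D\ge0$ and $H\ge-D$, so
$$\begin{aligned}\Psi(r')-\Psi(r)&=\frac{H}{(1-r_a)(1-r'_a)}+\frac{D}{(r_c+r_d)(r'_c+r'_d)}\\&\ge D\left(\frac1{(r_c+r_d)(r'_c+r'_d)}-\frac1{(1-r_a)(1-r'_a)}\right)\ge0.\end{aligned}$$
It follows that $\Psi=1$ throughout, and that $r_b=r'_b=0$ at every step with $D>0$.

Finally, let $r'$ be the first outcome along the way with $r'_d=0$, which exists by Claim 2. Either $r'=q$, or the step leading to $r'$ has $D=r_dr'_c>0$. In both cases, $r'_b=0$. Then $\Psi(r')=1$ forces $r'_a=0$, so $r'=c$. This contradicts Claim 1. ∎
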